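\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bV{{\mathbb V}}
\newcommand\bW{{\mathbb W}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bh{{\mathbf h}}
\newcommand\tL{\widetilde{\mathcal L}_\nu}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title[Bifurcations from a scalar equation]{Mean field coupled maps: Bifurcations from a scalar equation}
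\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local and global bifurcation theorems of Bahsoun and
Liverani for mean field coupled chaotic maps, with no additional hypothesis. When the
invariant states are parametrized by the value of the mean field, the coupling strength
becomes an explicit function of that value, and both theorems follow from calculus in one
variable. We also give a short proof of their spectral criterion for a state to be
physical. For the negative half of that criterion we assume that the maps have no
critical points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A mean field system consists of many identical units, each of which feels the others only
through an average. In the limit of infinitely many units its state is a probability
measure, which evolves under a nonlinear transfer operator. For chaotic units this
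description was developed by Ershov and Potapov \cite{EP} and Keller \cite{Ke}; see
\cite{Ta} for a survey.

For weak coupling one typically finds a single relevant invariant state
\cite{Ke,Ga,BLS}. Examples with several such states were given by Bardet, Keller and
Zweim\"uller \cite{BKZ} and by S\'elley \cite{Se}. Bahsoun and Liverani \cite{BL} then
obtained a general theory, which covers expanding and Anosov maps and does not require
weak coupling. Its main result has a local and a global form
\cite[Theorems 2.11 and 2.13]{BL}. It says that, under a nondegeneracy condition, the
invariant states form finitely many differentiable curves, and that a turning point forces
three states to coexist. The proof uses perturbation theory for transfer operators, a
quantitative implicit function theorem in Banach spaces, a change of coordinates at each
turning point, and a continuation argument.

Our aim is to prove this result without those tools. In the model of \cite{BL} the state
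$h$ and the coupling strength $\nu$ act on a unit only through the number
$t=\nu\int\alpha h$, where $\alpha$ is a fixed observable. Let $a(t)$ be the mean of
$\alpha$ in the invariant state of the map with frozen parameter $t$. The invariant states
of the coupled system correspond to the solutions of
\[
t=\nu a(t).
\]
This equation is linear in $\nu$. Apart from a possible segment $t=0$, the whole
bifurcation diagram is therefore the graph $\nu=t/a(t)$, turning points included. The only
analysis needed is that $a$ is $\cC^2$, which we obtain by differentiating a series term by
term.

Scalar self-consistency equations are classical in mean field theory, see e.g.\
\cite{Da}, and they are used for particular coupled maps in \cite{BKZ,Se}. The series we
differentiate is the usual one of linear response theory \cite{Ru}. What we add is that
these two devices give the abstract theorems of \cite{BL} in full.

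We also treat the companion result \cite[Theorem 2.17]{BL}, which decides from the
linearized operator whether a state is physical. We use the classical Lyapunov--Perron
method in place of the spectral stability theorem of \cite{KL}. The link between stability
and the linear response function appears in \cite{Ju,WG}, and local convergence was
deduced from the spectrum of the differential in \cite{CGT}. In one clause of this
companion result we assume more than is stated in \cite{BL}: to conclude that a linearly
unstable state is not physical, we require the maps to be local diffeomorphisms, as
expanding maps and Anosov diffeomorphisms are. Remark~\ref{rem:critical} explains why.

Section~\ref{sec:model} contains the hypotheses and the statements. In
Section~\ref{sec:reg} we prove the regularity of $a$. The two bifurcation theorems are
proved in Section~\ref{sec:inv}, and physical measures are studied in
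Section~\ref{sec:phys}. No result of \cite{BL} is used.

\section{The model and the abstract theorems}\label{sec:model}
Fix smooth maps $T:\bT^d\to\bT^d$, $\beta:\bT^d\to\bR^d$, $\alpha:\bT^d\to\bR$ and a number
$\nu_*>0$. We suppose $\alpha\not\equiv0$, as otherwise there is no coupling. We write
$\int f\phi$ for the value of a distribution $\phi$ on a test function $f$, and set
\[
T_t=T+t\beta \mod 1,\qquad \int f\,\cL_t\phi=\int (f\circ T_t)\,\phi,\qquad
Z(\phi)=\int\alpha\phi .
\]
For a coupling strength $\nu\in[0,\nu_*]$, a probability measure $h$ evolves by
\[
\tL(h)=\cL_{\nu Z(h)}h .
\]
The possible values of $\nu Z(h)$ form the compact interval
\[
J=\operatorname{conv}\{0,\ \nu_*\min\alpha,\ \nu_*\max\alpha\}.
\]

Let $\cC^{r}\subset\cB_3\subset\cB_2\subset\cB_1\subset(\cC^r)'$ be continuous inclusions
of Banach spaces, for some $r$, with norms $\|\cdot\|_1\le\|\cdot\|_2\le\|\cdot\|_3$. Put
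$\bV_i=\{\phi\in\cB_i:\int\phi=0\}$. We assume the following.
\begin{enumerate}[({B}1)]
\item Smooth functions are dense in each $\cB_i$ and in each dual $\cB_i'$.
\item Multiplication by a smooth function is bounded on each $\cB_i$, and the partial
derivatives are bounded from $\cB_{i+1}$ to $\cB_i$ for $i=1,2$.
\item There are $C>0$ and $\vartheta\in(0,1)$ such that, for $i=1,2,3$, all $n$ and all
$t_1,\dots,t_n\in J$,
\[
\|\cL_{t_n}\cdots\cL_{t_1}\|_{\cB_i\to\cB_i}\le C,\qquad
\|\cL_{t_n}\cdots\cL_{t_1}\|_{\bV_i\to\bV_i}\le C\vartheta^n .
\]
\end{enumerate}

\begin{remark}
The hypotheses of \cite[Section 2]{BL} contain these. Indeed, (B1) is their density
assumption and (B2) is part of their (A2) and (A3). The first bound in (B3) follows from
their Lasota--Yorke inequality (A5). The second is their (A6), with the finitely many small
$n$ absorbed in $C$. We need neither their space $\cB_0$ nor their compactness assumption
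(A4).
\end{remark}

Let $\bW$ be the set of probability measures in $\cB_1$. By Lemma~\ref{lem:H} below, $\cL_t$
has exactly one fixed point $H_t$ in $\bW$.\footnote{In \cite{BL} the set $\bW$ is
intersected with a sufficiently large ball. This changes nothing, since the $H_t$ are
uniformly bounded.} Following \cite{BL}, for $(\nu,h)\in[0,\nu_*]\times\bW$ and
$t=\nu Z(h)$ define
\[
F(\nu,h)=h-H_t,\qquad \Theta(\nu,h)=-(1-\cL_t)^{-1}\divv\cL_t(\beta H_t),
\]
where the inverse is taken on $\bV_1$. A \emph{solution} is a pair with $F(\nu,h)=0$;
equivalently, $\tL(h)=h$. We call a solution \emph{nondegenerate} if, at that point, either
$D_hF:\bV_1\to\bV_1$ is invertible or all of the following hold:
\begin{align}
&\operatorname{Range}(D_hF)\oplus\bR\, D_\nu F=\bV_1,\tag{H1}\\
&Z\big(D_h^2F(\Theta,\Theta)\big)\ne0,\tag{H2}\\
&Z(h)\neq0.\tag{H3}
\end{align}
Neighbourhoods and derivatives of curves refer to the norm of $\bR\times\cB_1$.

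\begin{theorem}[Local]\label{thm:local}
Let $(\nu_0,h_0)$ be a nondegenerate solution with $\nu_0\in[0,\nu_*)$. Then there is a
$\cC^1$ curve $(G,\bh)$ of solutions, with $(G(0),\bh(0))=(\nu_0,h_0)$, which contains all
the solutions near $(\nu_0,h_0)$. It is defined on $(-\delta,\delta)$ if $\nu_0>0$ and on
$[0,\delta)$ if $\nu_0=0$, for some $\delta>0$.\footnote{For $\nu_0=0$, composing with
$\tau\mapsto\tau^2$ gives a two-sided parameter, as in \cite{BL}.} Moreover:
\begin{enumerate}[(i)]
\item if $D_hF(\nu_0,h_0)$ is invertible, then for each $\nu\geq0$ near $\nu_0$ there is
exactly one solution $(\nu,h)$ with $h$ near $h_0$;
\item otherwise $G'(0)=0\ne G''(0)$, and for each $\nu$ near $\nu_0$ on one side there are
two such solutions.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global]\label{thm:global}
Assume that every solution is nondegenerate. Then the set of solutions is the disjoint
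union of finitely many injective $\cC^1$ curves $(G_k,\bh_k):I_k\to[0,\nu_*]\times\bW$,
where the $I_k$ are compact intervals, possibly points, and $\bh_k(I_k)\subset\cB_3$. For
each $\nu\in[0,\nu_*]$ the number of solutions is finite and positive. If $D_hF$ is not
invertible at some solution with $\nu\in(0,\nu_*)$, then there are $\nu_1\in(0,\nu_*)$,
arbitrarily close to $\nu$, for which $\widetilde\cL_{\nu_1}$ has at least three fixed
points in $\bW$.
\end{theorem}

We now turn to the question of which states can be observed. Let $\cS$ be the set of
strictly positive smooth probability densities, with the $\cC^\infty$ topology, and let
$d_w$ metrize the weak convergence of probability measures.

\begin{definition}
A probability measure $h=\tL(h)$ is \emph{visible} if $d_w(\tL^n g,h)\to0$ for some smooth
probability density $g$. It is \emph{physical} if $\sup_{g\in U}d_w(\tL^ng,h)\to0$ for some
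nonempty open $U\subset\cS$.\footnote{In \cite{BL} one starts from an open set of
nonnegative functions and divides each by its integral. The two definitions are
equivalent.}
\end{definition}

For a solution $(\nu,h)$ and $t=\nu Z(h)$, put
\begin{equation}\label{eq:D}
\begin{split}
\cP_t\phi&=-\divv\cL_t(\beta\phi),\qquad \cD\phi=\cL_t\phi+\nu Z(\phi)\,\cP_th,\\
\Xi(z)&=\nu Z\big((z-\cL_t)^{-1}\cP_th\big),\qquad |z|>\vartheta .
\end{split}
\end{equation}
The resolvent is taken on $\bV_1$, and spaces are complexified when we speak of spectra.

\begin{theorem}[Physical measures]\label{thm:phys}
Let $\nu\in[0,\nu_*]$ and let $h$ be visible.
\begin{enumerate}[(a)]
\item We have $h\in\cB_3$, and $\cD:\cB_1\to\cB_1$ is bounded and is the G\^ateaux
differential of $\tL$ at $h$.
\item If $\sigma(\cD)\setminus\{1\}\subset\{|z|<\kappa\}$ for some $\kappa<1$ and
$\Xi(1)\neq1$, then $h$ is physical.
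\item If $\sigma(\cD)$ contains a point $z_1$ with $|z_1|>1$, then $h$ is Lyapunov unstable
among the probability measures in $\cB_2$. If in addition $\det DT_s$ vanishes nowhere for
each $s\in J$, then $h$ is not physical.
\end{enumerate}
\end{theorem}

\section{Regularity properties}\label{sec:reg}
Below, $C$ denotes constants that do not depend on $n$ or on the parameters in $J$. Besides
$\cP_t$, we use the operator
$\cQ_t\phi=\sum_{j,k}\partial_j\partial_k\cL_t(\beta_j\beta_k\phi)$. By (B2) and (B3),
\begin{equation}\label{eq:PQ}
\cP_t:\cB_{i+1}\to\bV_i\ \ (i=1,2)\quad\text{and}\quad\cQ_t:\cB_3\to\bV_1
\quad\text{are uniformly bounded.}
\end{equation}
For smooth $f$, differentiating $f\circ T_t$ gives
\begin{equation}\label{eq:weak}
\frac{d}{dt}\int f\,\cL_t\phi=\int f\,\cP_t\phi,\qquad
\frac{d}{dt}\int f\,\cP_t\phi=\int f\,\cQ_t\phi .
\end{equation}
By (B1), $\|\phi\|_i$ is the supremum of $\int f\phi$ over the smooth $f$ in the unit ball
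of $\cB_i'$. Integrating \eqref{eq:weak} therefore gives, for $s,t,u\in J$ and $i=1,2$,
\begin{align}
\|(\cL_t-\cL_s)\phi\|_i&\le C|t-s|\,\|\phi\|_{i+1},\label{eq:lip}\\
\|(\cL_t-\cL_s-(t-s)\cP_u)\phi\|_1&\le C|t-s|\,(|t-u|+|s-u|)\,\|\phi\|_3.\label{eq:taylor}
\end{align}

\begin{lemma}\label{lem:H}
For $t\in J$, the operator $\cL_t$ has a unique fixed point $H_t\in\cB_1$ with integral
one. It is a probability measure and $\|H_t\|_3\le C$. The map $t\mapsto H_t$ is $\cC^1$
from $J$ to $\cB_1$, with $H_t'=(1-\cL_t)^{-1}\cP_tH_t$, and the function
\[
a(t)=Z(H_t)
\]
is $\cC^2$ on $J$.
\end{lemma}

\begin{proof}
Since $\cL_t1-1\in\bV_3$, by (B3) the limit
\begin{equation}\label{eq:series}
H_t=\lim_{n\to\infty}\cL_t^n1=1+\sum_{n\ge0}\cL_t^n(\cL_t1-1)
\end{equation}
exists in $\cB_3$ and is uniformly bounded. It is fixed by $\cL_t$, and it is a probability
measure because each $\cL_t^n1$ is one. The difference of two fixed points with integral one
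lies in $\bV_1$, so it vanishes by (B3).

Tested against a smooth $f$, the $n$th term of \eqref{eq:series} is
$\int(f\circ T_t^{n+1}-f\circ T_t^n)$, which is smooth in $t$. By \eqref{eq:weak} and the
Leibniz rule, its derivative of order $k=1,2$ is a sum of $(n+1)^k$ terms. Each is obtained
from $\cL_t^n(\cL_t1-1)$ by replacing one or two factors $\cL_t$ by $\cP_t$, or one factor
by $\cQ_t$; the summand $-1$ drops out if the innermost factor is replaced. In such a
product every intermediate vector has integral zero. By \eqref{eq:PQ} we descend at most
from $\bV_3$ to $\bV_1$. At least $n-2$ of the outer factors $\cL_t$ remain, in at most
three blocks. By (B3), the product has $\cB_1$ norm at most $C\vartheta^n$.

The two differentiated series thus converge uniformly in $\bV_1$, to uniformly bounded sums
$H_t'$ and $H_t''$. For smooth $f$, it follows that $t\mapsto\int fH_t$ is $\cC^2$, with
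derivatives $\int fH_t'$ and $\int fH_t''$. In particular $a$ is $\cC^2$. Taylor's formula
and (B1) give
\[
\|H_t-H_s-(t-s)H'_s\|_1\le C|t-s|^2,\qquad\|H'_t-H'_s\|_1\le C|t-s| ,
\]
so $H$ is $\cC^1$ in $\cB_1$. Finally, differentiating $\int fH_t=\int (f\circ T_t)H_t$
yields $(1-\cL_t)H_t'=\cP_tH_t$.
\end{proof}

\section{The invariant measures}\label{sec:inv}
Define
\[
f_\nu(t)=t-\nu a(t),\qquad \Sigma=\{(\nu,t)\in[0,\nu_*]\times J: f_\nu(t)=0\}.
\]
Since $H_t$ is a probability measure, $\nu a(t)\in J$ for all $t\in J$ and
$\nu\in[0,\nu_*]$. Hence
\begin{equation}\label{eq:ends}
f_\nu(\min J)\le0\le f_\nu(\max J).
\end{equation}

\begin{lemma}\label{lem:dict}
The map $(\nu,t)\mapsto(\nu,H_t)$ is a homeomorphism from $\Sigma$ onto the set of
solutions. At the solution $(\nu,H_t)$, the operator $D_hF$ is invertible if and only if
$\nu a'(t)\ne1$. When $\nu a'(t)=1$, each of {\rm(H1)} and {\rm(H3)} is equivalent to
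$a(t)\ne0$, and {\rm(H2)} is equivalent to $a''(t)\neq0$.
\end{lemma}

\begin{proof}
If $h=H_t$ with $t=\nu Z(h)$, then $t=\nu a(t)$. Conversely, if $t=\nu a(t)$, then
$t=\nu Z(H_t)$, so $(\nu,H_t)$ is a solution. The inverse map
$(\nu,h)\mapsto(\nu,\nu Z(h))$ is continuous.

By Lemma~\ref{lem:H}, $\Theta=H_t'$. The chain rule, applied to $F=h-H_{\nu Z(h)}$ and to
$Z(F)=Z(h)-a(\nu Z(h))$, gives at a solution
\begin{gather*}
D_hF\,\phi=\phi-\nu Z(\phi)H_t',\qquad D_\nu F=-a(t)H_t',\\
Z\big(D_h^2F(\phi,\phi)\big)=-\nu^2a''(t)Z(\phi)^2 .
\end{gather*}
Note that $Z(H_t')=a'(t)$. If $\nu a'(t)\ne1$, then $D_hF$ has the inverse
$\psi\mapsto\psi+\nu Z(\psi)H_t'/(1-\nu a'(t))$. If $\nu a'(t)=1$, then $D_hF$ is the
projection of $\bV_1$ onto $\bV_1\cap\ker Z$ along $H_t'$. In that case (H1) says that
$Z(D_\nu F)=-a(t)/\nu$ is not zero, and the number in (H2) equals $-a''(t)$.
\end{proof}

Where $a(t)\ne0$, the equation $f_\nu(t)=0$ reads
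\[
\nu=\gamma(t):=\frac{t}{a(t)} .
\]
The function $\gamma$ is $\cC^2$. Differentiating $a\gamma=t$, we find that at such a point
$(\nu,t)\in\Sigma$
\begin{equation}\label{eq:gamma}
a(t)\gamma'(t)=f_\nu'(t),\qquad\text{and}\qquad
a(t)\gamma''(t)=-\nu a''(t)\ \text{ if }f_\nu'(t)=0 .
\end{equation}
If moreover $0<\nu<\nu_*$, then $t$ lies strictly between the points $0$ and $\nu_*a(t)$ of
$J$, so it is interior to $J$.

\subsection{The local theorem}
\begin{proof}[\bf Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:dict} it suffices to describe $\Sigma$ near $(\nu_0,t_0)$, where
$t_0=\nu_0Z(h_0)$.

Suppose $a(t_0)=0$. Then $t_0=0$. Since (H3) fails, $D_hF$ is invertible, that is,
$\nu_0a'(0)\neq1$. As $f_\nu(t)=t\,(1-\nu a'(0)+o(1))$ for $t\to0$, uniformly in $\nu$, near
$(\nu_0,0)$ the set $\Sigma$ is the segment $t=0$. The curve $\tau\mapsto(\nu_0+\tau,H_0)$
has the stated properties.

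Suppose $a(t_0)\ne0$. Near $(\nu_0,t_0)$ the set $\Sigma$ is the graph of $\gamma$. If
$\nu_0>0$, then $t_0$ is interior to $J$, and we take
\[
(G,\bh)(\tau)=\big(\gamma(t_0+\tau),H_{t_0+\tau}\big).
\]
If $\nu_0=0$, then $t_0=0$. The small $t$ with $\gamma(t)\geq0$ are those of the form
$\tau a(0)$ with $\tau\ge0$. They belong to $J$, and we take
$(\gamma(\tau a(0)),H_{\tau a(0)})$. By \eqref{eq:gamma} and Lemma~\ref{lem:dict}, we have
$G'(0)\ne0$ when $D_hF$ is invertible, which gives (i). Otherwise $\nu_0>0$ and
$G'(0)=0\ne G''(0)$, which gives (ii).
\end{proof}

\subsection{The global theorem}
\begin{proof}[\bf Proof of Theorem~\ref{thm:global}]
At a zero of $f_\nu$, Lemma~\ref{lem:dict} gives $f_\nu'\ne0$ or $f_\nu''\ne0$. The zeros of
$f_\nu$ in the compact interval $J$ are therefore isolated, hence finite in number. By
\eqref{eq:ends} there is at least one.

A point $t\in J$ satisfies $t=\nu a(t)$ for some $\nu\in[0,\nu_*]$ exactly when it lies
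between $0$ and $\nu_*a(t)$. Thus the projection of $\Sigma$ to $J$ is
\[
K=\{t\in J:\ t f_{\nu_*}(t)\le0\}.
\]
Since $tf_{\nu_*}(t)$ has finitely many zeros, $K$ has finitely many components, each a
compact interval. A component on which $a$ does not vanish carries the curve
$t\mapsto(\gamma(t),H_t)$ and no other solution.

The function $a$ can vanish on $K$ only at $t=0$. If $a(0)=0$, then $(\nu,H_0)$ is a
solution for every $\nu\in[0,\nu_*]$, and it violates (H3). Hence $\nu a'(0)\neq1$ for all
these $\nu$, which means $\nu_*a'(0)<1$. It follows that $tf_{\nu_*}(t)>0$ for small
$t\ne0$. So $\{0\}$ is a component of $K$, and it carries the curve $\nu\mapsto(\nu,H_0)$.
We have now listed all the solutions, and $H_t\in\cB_3$ by Lemma~\ref{lem:H}.

Finally, let $D_hF$ fail to be invertible at $(\nu,H_t)$, with $0<\nu<\nu_*$. Then
$a(t)\ne0$, the point $t$ is interior to $J$, and $\gamma'$ changes sign at $t$ by
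\eqref{eq:gamma}. Choose an interior point $t_1$ near $t$ with $a(t_1)\gamma'(t_1)<0$, and
put $\nu_1=\gamma(t_1)\in(0,\nu_*)$. Then $f_{\nu_1}(t_1)=0$ and $f_{\nu_1}'(t_1)<0$, so
$f_{\nu_1}$ is positive just to the left of $t_1$ and negative just to the right. By
\eqref{eq:ends} it has another zero on each side of $t_1$. By Lemma~\ref{lem:dict}, these
three zeros give three distinct fixed points.
\end{proof}

\begin{remark}
The existence of a zero of $f_\nu$ does not use nondegeneracy. So $\tL$ always has a fixed
point in $\bW$, whereas \cite[Theorem 2.9]{BL} provides a periodic orbit.
\end{remark}

\section{Stability and physical measures}\label{sec:phys}
In this section $\nu$ is fixed. Everything rests on the following comparison of two orbits.

\begin{lemma}\label{lem:compare}
Let $g_{n+1}=\cL_{t_n}g_n$ and $g'_{n+1}=\cL_{t'_n}g'_n$ be sequences of probability
measures in $\cB_3$, with $t_n,t_n'\in J$ and $\sup_n\|g_n\|_3\le M$. Put
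$\delta_n=g_n'-g_n$ and $d_n=t_n'-t_n$. Then, with $C$ depending on $M$,
\begin{equation}\label{eq:strong}
\|\delta_n\|_2\le C\vartheta^n\|\delta_0\|_2+C\sum_{j<n}\vartheta^{n-1-j}|d_j| .
\end{equation}
If both sequences are orbits of $\tL$, and $h$ is a fixed point of $\tL$ in $\bW$, then
$r_n:=\delta_{n+1}-\cD\delta_n\in\bV_1$ satisfies
\begin{equation}\label{eq:rem}
\|r_n\|_1\le C\big(\|g_n-h\|_2+\|g_n'-h\|_2\big)\|\delta_n\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\delta_{n+1}=\cL_{t_n'}\delta_n+(\cL_{t_n'}-\cL_{t_n})g_n$. By \eqref{eq:lip}, the
last term lies in $\bV_2$ and has norm at most $CM|d_n|$. Iterating and using (B3) gives
\eqref{eq:strong}.

For orbits, $d_n=\nu Z(\delta_n)$. With $t=\nu Z(h)$ we therefore have
\[
r_n=(\cL_{t_n'}-\cL_t)\delta_n+(\cL_{t_n'}-\cL_{t_n})(g_n-h)
+(\cL_{t_n'}-\cL_{t_n}-d_n\cP_t)h .
\]
Now apply \eqref{eq:lip} and \eqref{eq:taylor}, together with $|d_n|\le C\|\delta_n\|_2$,
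$|t_n-t|\le C\|g_n-h\|_2$ and $|t'_n-t|\le C\|g'_n-h\|_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:phys}(a)]
Let $g$ be a smooth probability density with $\tL^ng\to h$ weakly, and put $t=\nu Z(h)$.
Then $\nu Z(\tL^ng)\to t$. Apply \eqref{eq:strong} with $g_n=H_t$ and $t_n=t$ constant, and
with $g_n'=\tL^ng$. This gives $\tL^ng\to H_t$ in $\cB_2$, so $h=H_t\in\cB_3$. In particular
$\cD$ is bounded on $\cB_1$. For $\phi\in\cB_1$ and $c=\nu Z(\phi)$,
\[
\frac{\tL(h+s\phi)-h}{s}=\frac{\cL_{t+sc}-\cL_t}{s}\,h+\cL_{t+sc}\phi .
\]
Let $s\to0$ with $t+sc\in J$. The first term tends to $c\,\cP_th$ in $\cB_1$ by
\eqref{eq:taylor}. The second tends to $\cL_t\phi$ by \eqref{eq:lip}, (B3) and the density
of $\cB_2$ in $\cB_1$.
\end{proof}

From now on $h=H_t$ is a fixed point of $\tL$. The operator $\cD$ preserves integrals, so
$\sigma(\cD)=\sigma(\cD|_{\bV_1})\cup\{1\}$. On $\bV_1$ it is a rank one perturbation of
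$\cL_t$, whose spectral radius there is at most $\vartheta$. Consequently,
\begin{equation}\label{eq:spec}
\text{for }|z|>\vartheta,\qquad z\in\sigma(\cD|_{\bV_1})\iff\Xi(z)=1 .
\end{equation}
We shall also use the weighted sum of \eqref{eq:strong}. For two orbits, $\rho>\vartheta$
and $N\le\infty$, it reads
\begin{equation}\label{eq:sum}
S_N:=\sum_{n\le N}\rho^{-n}\|\delta_n\|_2\le C\|\delta_0\|_2
+C\sum_{n\le N}\rho^{-n}\|\delta_n\|_1 ,
\end{equation}
where $C$ depends on $\rho$ and $M$ but not on $N$.

\subsection{The stable case}
\begin{proof}[\bf Proof of Theorem~\ref{thm:phys}(b)]
By the hypotheses and \eqref{eq:spec}, the spectral radius of $\cD|_{\bV_1}$ is smaller than
some $\rho\in(\vartheta,1)$. Take $g_n=h$ in Lemma~\ref{lem:compare}, and let $g'_n$ be any
orbit of probability measures in $\cB_3$. Since
$\delta_n=\cD^n\delta_0+\sum_{j<n}\cD^{n-1-j}r_j$ and
$\sum_n\rho^{-n}\|\cD^n|_{\bV_1}\|<\infty$, inequalities \eqref{eq:sum} and \eqref{eq:rem}
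give
\[
S_N\le C\|\delta_0\|_2+C\sum_{j<N}\rho^{-j}\|\delta_j\|_2^2
\le C_1\|\delta_0\|_2+C_1S_{N-1}^2,\qquad S_{-1}:=0 .
\]
If $\|\delta_0\|_2\le\eta:=1/(4C_1^2)$, induction yields $S_N\le2C_1\|\delta_0\|_2$ for all
$N$. Thus
\begin{equation}\label{eq:conv}
\|g_0'-h\|_2\le\eta\quad\Longrightarrow\quad\|g'_n-h\|_2\le2C_1\eta\rho^n
\ \text{ for all }n .
\end{equation}

Let $g$ be a smooth density whose orbit converges weakly to $h$. By the proof of (a),
$\|\tL^mg-h\|_2<\eta$ for some $m$. By \eqref{eq:strong} and induction,
$\|\tL^mg'-\tL^mg\|_2\le C(m)\|g'-g\|_2$ for $g'\in\cS$. Hence, for small $\ve$, the open set
$U=\{g'\in\cS:\|g'-g\|_2<\ve\}$ is mapped by $\tL^m$ into the ball in \eqref{eq:conv}. It is
nonempty because it contains $(1-s)g+s$ for small $s>0$. The orbits from $U$ converge to $h$
uniformly in $\cB_2$, and therefore uniformly in $d_w$.
\end{proof}

\subsection{The unstable case}
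We first find a direction in which orbits separate. We then show that this direction is
available in every iterate of an open set.

\begin{lemma}\label{lem:separate}
Let $\Xi(z_1)=1$ with $|z_1|>1$. There is a smooth real function $\varphi$ with
$\int\varphi=0$ and the following property. For each $M$ there is $\ve>0$ such that two
orbits as in Lemma~\ref{lem:compare}, with $\delta_0=s\varphi$ and $s\ne0$, cannot both stay
within $\cB_2$ distance $\ve$ of $h$ for all $n\ge0$.
\end{lemma}

\begin{proof}
On $\bV_1$ the functional $\ell=Z\circ(z_1-\cL_t)^{-1}$ satisfies
\[
\ell\circ(z_1-\cD)=(1-\Xi(z_1))Z=0,\qquad \nu\,\ell(\cP_th)=1 .
\]
By (B1) we can choose a smooth real $\varphi\in\bV_1$ with $\ell(\varphi)\neq0$. The function
$\Xi$ is holomorphic and vanishes at infinity, so there is $\rho\in(1,|z_1|)$ with $\Xi\ne1$
on the circle $|z|=\rho$. By \eqref{eq:spec}, near this circle the resolvent on $\bV_1$ has a
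Laurent expansion
\[
(z-\cD)^{-1}=\sum_{k\in\bZ}A_kz^{-k},\qquad\sum_{k\in\bZ}\rho^{-k}\|A_k\|<\infty .
\]

Suppose that both orbits stay within $\ve$ of $h$. Then $S_\infty<\infty$. The series
$\hat\delta(z)=\sum_{n\geq0}z^{-n-1}\delta_n$ and $\hat r(z)=\sum_{n\ge0}z^{-n-1}r_n$
converge in $\bV_1$ for $|z|>1$, and
\begin{equation}\label{eq:gen}
(z-\cD)\hat\delta(z)=\delta_0+\hat r(z).
\end{equation}
Solving for $\hat\delta$ on $|z|=\rho$ and comparing coefficients gives
$\delta_n=A_{n+1}\delta_0+\sum_{j\geq0}A_{n-j}r_j$. Together with \eqref{eq:sum} and
\eqref{eq:rem}, this implies
\[
S_\infty\le C\|\delta_0\|_2+C\sum_{j\ge0}\rho^{-j}\|r_j\|_1\le C\|\delta_0\|_2+C\ve S_\infty .
\]
For small $\ve$ we obtain $S_\infty\le C\|\delta_0\|_2$. Applying $\ell$ to \eqref{eq:gen} at
$z=z_1$, we get
\[
|\ell(\delta_0)|=|\ell(\hat r(z_1))|\le C\ve S_\infty\le C\ve\|\delta_0\|_2 .
\]
For $\delta_0=s\varphi$ this says $|\ell(\varphi)|\le C\ve\|\varphi\|_2$, which is false when
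$\ve$ is small.
\end{proof}

\begin{lemma}\label{lem:open}
Suppose that $\nu>0$, that $\alpha$ is not constant, and that $\det DT_s$ vanishes nowhere
for each $s\in J$. If $U\subset\cS$ is open and nonempty, then $\tL(U)$ has nonempty interior
in $\cS$.
\end{lemma}

\begin{proof}
Each $T_s$ is a covering map, and the number $k$ of its sheets does not depend on $s$. Hence
$\cL_s\cS\subset\cS$, and $R_s\xi=k^{-1}|\det DT_s|\,\xi\circ T_s$ is a right inverse of
$\cL_s$ on smooth functions which preserves integrals. Both operators depend smoothly on $s$.

Take $g\in U$ and put $\tau=\nu Z(g)$, which is interior to $J$. Define the smooth functions
\[
u(y)=\frac1k\sum_{T_\tau x=y}\alpha(x),\qquad w=\beta\cdot(\nabla u)\circ T_\tau .
\]
Then $Z(R_\tau\xi)=\int u\xi$ and $\int u\,\cP_\tau g=\int wg$. We claim that $g$ can be
changed within $U$, keeping $\tau$ fixed, so that
\begin{equation}\label{eq:transv}
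1+\nu\int wg\neq0 .
\end{equation}
If $w\notin\operatorname{span}\{1,\alpha\}$, it suffices to add, if necessary, a small smooth
function orthogonal to $1$ and $\alpha$ but not to $w$. Suppose instead that $w=b+c\alpha$. If
$y$ is an extremum point of $u$, then $w=0$ on $T_\tau^{-1}y$, and averaging over this fibre
gives $b+cu(y)=0$. So either $u$ is constant or $b=c=0$. In both cases $w=0$, and
\eqref{eq:transv} holds.

Put $\xi_0=\cL_\tau g$. For $(s,\xi)\in J\times\cS$ near $(\tau,\xi_0)$, define
\[
g_{s,\xi}=g+R_s(\xi-\cL_sg),\qquad e(s,\xi)=\nu Z(g_{s,\xi})-s .
\]
Then $g_{s,\xi}\in U$ and $\cL_sg_{s,\xi}=\xi$. Moreover $e(\tau,\xi_0)=0$, and
$\partial_se(\tau,\xi_0)=-1-\nu\int wg\ne0$. So $e(\cdot,\xi_0)$ takes opposite signs at the
ends of a small interval around $\tau$, and so does $e(\cdot,\xi)$ for every $\xi$ near
$\xi_0$. At a zero $s$ of $e(\cdot,\xi)$ we have $\tL(g_{s,\xi})=\cL_sg_{s,\xi}=\xi$.
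\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:phys}(c)]
By \eqref{eq:spec}, $\Xi(z_1)=1$. In particular $\nu>0$ and $\alpha$ is not constant, since
otherwise $\Xi\equiv0$. Let $\varphi$ be as in Lemma~\ref{lem:separate}. For small $\eta>0$
and $0<s\ll\eta$, the measures $g_0=(1-\eta)h+\eta$ and $g_0+s\varphi$ are probability
measures arbitrarily close to $h$ in $\cB_3$. By (B3) their orbits are bounded in $\cB_3$,
uniformly in $\eta$ and $s$. One of the two orbits leaves a fixed $\cB_2$ neighbourhood of
$h$, so $h$ is Lyapunov unstable.

Now assume that the maps have no critical points, and suppose that a nonempty open set
$U\subset\cS$ is uniformly attracted to $h$. After shrinking $U$, we may assume that it is
bounded in $\cB_3$. By (B3), all orbits from $U$ are then bounded in $\cB_3$ by one constant
$M$. Let $\ve$ be given by Lemma~\ref{lem:separate}. Since $\nu Z(\tL^ng)\to t$ uniformly on
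$U$, inequality \eqref{eq:strong} gives an $m$ such that $\|\tL^ng-h\|_2\le\ve$ for all
$n\geq m$ and $g\in U$. By Lemma~\ref{lem:open}, applied $m$ times, $\tL^m(U)$ has nonempty
interior in $\cS$. It therefore contains two points that differ by $s\varphi$ with $s\ne0$.
Both of their orbits stay within $\ve$ of $h$, which contradicts Lemma~\ref{lem:separate}.
\end{proof}

\begin{remark}\label{rem:critical}
The condition on $\det DT_s$ is used only in Lemma~\ref{lem:open}. Some such lemma is needed,
because a noninvertible map can send an open set into the stable set of an unstable fixed
point. The argument in \cite[Section 5]{BL} likewise starts from two points in an iterate of
the open set whose difference lies in an unstable cone, but it does not show that such points
exist. Lemma~\ref{lem:open} supplies this step for local diffeomorphisms. For maps with
critical points we obtain only the Lyapunov instability in Theorem~\ref{thm:phys}(c).
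Theorems~\ref{thm:local} and~\ref{thm:global}, and parts (a) and (b) of
Theorem~\ref{thm:phys}, are not affected.
\end{remark}

\end{document}
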